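\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\newcommand{\bfk}{\mathbf k}
\newcommand{\sqq}{\mathbf v}
\newcommand{\ff}{\mathbf f}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
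\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Quasi $K$-matrices via $\Delta$-Hall algebras]{Quasi $K$-matrices of Kac--Moody type via $\Delta$-Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary quiver without loops, we give closed formulas for the quasi $K$-matrices of the associated split $\imath$quantum group. The tensor quasi $K$-matrix is obtained from the generating series of all $1$-periodic complexes, with the homology recorded in the $\Delta$-Hall algebra and the underlying representation in the Ringel--Hall algebra. The quasi $K$-matrix itself is obtained from the function which counts, on each representation, the endomorphisms whose square is a fixed non-square scalar.

For every symmetrizable Kac--Moody type we factorize both matrices along the rays of the root system. For every split affine type except $A_{2n}^{(2)}$ we compute all the factors, including the imaginary one. This gives the analogue for $K$-matrices of the Khoroshkin--Tolstoy formula for the universal $R$-matrix. For the $q$-Onsager algebra we allow two arbitrary boundary parameters.
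\end{abstract}

\maketitle

\section{Introduction}

Hall algebras translate the structure of a quantum group into counting problems for quiver representations. Ringel \cite{R90} and Green \cite{G95} obtained in this way the product, the coproduct and the bilinear form of the positive part. Xiao \cite{X97} and Bridgeland \cite{Br13} obtained the whole quantum group. In this language the quasi $R$-matrix, which is the canonical element of the bilinear form, comes from the series $\sum [M]\otimes[M]/|\mathrm{Aut}(M)|$.

The $\imath$quantum groups $\Ui\subset\U$ are the coideal subalgebras of Letzter \cite{Let99} and Kolb \cite{Ko14}. Lu--Wang \cite{LW22,LW23} realized the quasi-split ones by $\imath$Hall algebras, which in split type are built from $1$-periodic complexes. Chen--Lin--Ruan \cite{CLR} then realized the split ones by the $\Delta$-Hall algebra $\ch_\Delta(\ca)$ of a hereditary category $\ca$.

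The counterpart for $\Ui$ of the quasi $R$-matrix is the \emph{quasi $K$-matrix} $\Upsilon$, an element of a completion of $\U^+$, introduced by Bao--Wang \cite{BW18}; see \cite{BK19,AV22} for the general case. It is the main ingredient of $\imath$canonical bases \cite{BW18,BW21}, of relative braid group symmetries \cite{WZ23}, and of the universal solutions of the reflection equation \cite{BK19,AV22}. It is obtained by applying the counit to the first factor of the \emph{tensor quasi $K$-matrix} $\Xi$, which lies in a completion of $\Ui\otimes\U^+$ \cite{BW18,Ko20,AV25}.

Both elements are defined by recursions. In finite type, a product formula for $\Upsilon$ was found by Dobson--Kolb \cite{DK19} and established in general by Wang--Zhang \cite{WZ23}. It is indexed by a reduced word for the longest element of the relative Weyl group. In Kac--Moody type, Kolb--Yakimov \cite{KY20,KY26} wrote $\Xi$ as a sum over dual bases, by means of a recursively determined linear isomorphism onto $\Ui$. For the $R$-matrix of a quantum affine algebra one has the explicit product of Khoroshkin--Tolstoy \cite{KT92}; see also \cite{Da98}. To our knowledge, no such formula has been available for the $K$-matrix of any split affine type, even for the $q$-Onsager algebra.

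In this paper we solve these recursions. Our first result identifies the two matrices in Hall algebras. Let $Q$ be a quiver without loops, and let $M$ run over its nilpotent representations over $\F_q$, up to isomorphism. Let $u_M$ be the characteristic function of $M$, and let $\pr$ be the orthogonal projection of the Ringel--Hall algebra onto $\U^+$. We show in Theorems \ref{thm:Xi} and \ref{thm:Ups} that, at $v=\sqq=\sqrt q$,
\begin{align}
\Xi&=\sum_{[M]}\ \sum_{d\in\End(M),\ d^2=0}\sqq^{-\langle H_d,H_d\rangle}\,[H_d]\otimes\pr(u_M),\qquad H_d=\Ker d/\im d,\label{eq:introXi}\\
\Upsilon&=\sum_{[M]}\ \big|\{J\in\End(M)\mid J^2=c\}\big|\cdot\pr(u_M).\label{eq:introUps}
\end{align}
In \eqref{eq:introXi} the class $[H_d]$ is taken in the $\Delta$-Hall algebra. In \eqref{eq:introUps}, $q$ is odd and $c\in\F_q$ is a non-square. Thus $\Xi$ records the functor which forgets the differential of a $1$-periodic complex, and $\Upsilon$ records restriction of scalars from $\F_{q^2}$ to $\F_q$. Formula \eqref{eq:introUps} is also proved for quivers with involution, that is, for the corresponding quasi-split types. Both formulas come from one counting identity in an arbitrary hereditary category, which also gives a new presentation of $\Delta$-Hall algebras (Corollary \ref{cor:pres}).

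Our second result is a factorization of $\Xi$ and $\Upsilon$ in every split symmetrizable Kac--Moody type (Theorem \ref{thm:fact}). There is one factor for each ray of roots, and every real root $\beta$ contributes a copy $\Upsilon_\beta$ of the rank one quasi $K$-matrix. In affine type we use \eqref{eq:introUps} to compute the remaining factor. The outcome, for all split affine types except $A_{2n}^{(2)}$, is (Theorem \ref{thm:affine})
\[
\Upsilon=\prod_{\beta\prec\delta}\Upsilon_\beta\cdot
\exp\sum_{i,n}\Big(\frac12\,h_{i,n}h_{i,n}^*+\frac1{2n}\,\frac{v_i^{2n}-1}{v_i^{2n}+1}\,h_{i,2n}^*\Big)\cdot\prod_{\beta\succ\delta}\Upsilon_\beta .
\]
Here $\prec$ is a convex order on the positive roots, the $h_{i,n}$ are imaginary root vectors, and the $h_{i,n}^*$ form the dual basis. The linear term is found by counting torsion sheaves on $\mathbb P^1$ over $\F_{q}$ and over $\F_{q^2}$. For the $q$-Onsager algebra, Theorem \ref{thm:Onsager} gives the formula with both boundary parameters.

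We do not treat Satake diagrams with black nodes. In indefinite type and in type $A_{2n}^{(2)}$, the imaginary factors are reduced to their values on primitive elements, and we do not evaluate these beyond \eqref{eq:introXi}--\eqref{eq:introUps}.

Section 2 contains the counting identity and its consequences for $\Delta$-Hall algebras. In Section 3 we deduce the closed formulas. Section 4 gives the factorization in Kac--Moody type, and Section 5 the product formulas in affine type.

\medskip
The following notation is used throughout.
\\
$\triangleright$ $\ch(\ca)$, $\ch_\Delta(\ca)$ $-$ the Ringel--Hall algebra and the $\Delta$-Hall algebra of $\ca$;
\\
$\triangleright$ $\cc_{\tau,c}$ $-$ the category of pairs $(M,J)$ with $J:\tau M\to M$ and $J\circ\tau(J)=c$;
\\
$\triangleright$ $\ff$, $\ff[s]$ $-$ Lusztig's algebra and its subalgebra of slope $s$;
\\
$\triangleright$ $\varphi:\ff\to\Ui$ $-$ the pairing with $\Xi$, and $\varphi_0$ $-$ the pairing with $\Upsilon$.

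\section{Square roots of scalars and $\Delta$-Hall algebras}

In this section, $\bfk=\F_q$, $\sqq=\sqrt q$, and $\ca$ is an essentially small hereditary abelian $\bfk$-category with finite $\Hom$ and $\Ext^1$ spaces and free Grothendieck group. We write $\langle-,-\rangle$ for the Euler form and $a_M$ for the order of $\mathrm{Aut}(M)$. Hall algebras have real coefficients.

\subsection{Ringel--Hall algebras and $\Delta$-Hall algebras}

Let $F^M_{AB}$ be the number of subobjects of $M$ isomorphic to $B$ with quotient isomorphic to $A$. On the space with basis the isomorphism classes $[M]$, put
\[
[A]\diamond[B]=\frac1{|\Hom(A,B)|}\sum_{\xi\in\Ext^1(A,B)}[M_\xi],\qquad [A]\cdot[B]=\sqq^{\langle A,B\rangle}[A]\diamond[B],
\]
where $M_\xi$ is the middle term of $\xi$. The product $\cdot$ defines the Ringel--Hall algebra $\ch(\ca)$. We put $u_M=[M]/a_M$. The $\Delta$-Hall algebra $\ch_\Delta(\ca)$ of \cite{CLR} has the same basis and the product
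\[
[A]*[B]=\sum_{[L],[I],[N],[M]}\sqq^{\langle L,I\rangle+\langle I,I\rangle+\langle I,N\rangle-\langle L,N\rangle}\,\frac{a_La_Ia_N}{a_M}\,F^B_{LI}F^M_{NL}F^A_{IN}\,[M].
\]

For a $1$-periodic complex $X=(M,d)$ with homology $H$, put $\res X=M$ and
\[
\gamma(X)=\sqq^{-\langle H,H\rangle}[H]\in\ch_\Delta(\ca).
\]
The class of $X$ in the $\imath$Hall algebra is $[H]*[K_{\im d}]$. Hence the homomorphism from the $\imath$Hall algebra to $\ch_\Delta(\ca)$ given by \cite[Propositions 4.5 and 4.6]{CLR} sends it to $\gamma(X)$. In other words, the function $F=\gamma$ satisfies
\begin{equation}\label{eq:mult}
\frac1{|\Hom(X_2,X_1)|}\sum_{\xi\in\Ext^1(X_2,X_1)}F(X_\xi)=\sqq^{-\langle\res X_2,\res X_1\rangle}F(X_2)F(X_1),
\end{equation}
where $\Hom$ and $\Ext^1$ are taken in the category of $1$-periodic complexes.

\subsection{A counting identity}

Let $\tau$ be a $\bfk$-linear automorphism of $\ca$ with $\tau^2=\mathrm{id}$, and let $c\in\bfk$. Denote by $\cc_{\tau,c}$ the category of pairs $X=(M,J)$, where $J:\tau M\to M$ satisfies $J\circ\tau(J)=c\cdot\mathrm{id}_M$. We call $X$ a \emph{structure} on $M=\res X$. This category is abelian, with finite $\Hom$ and $\Ext^1$ spaces, and $\cc_{\mathrm{id},0}$ is the category of $1$-periodic complexes.

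For $I\in\ca$, let $K_I$ be the structure on $I\oplus\tau I$ for which $J:\tau I\oplus I\to I\oplus\tau I$ is the identity on $\tau I$ and $c$ on $I$. The inclusion of $I$ and the projection to $\tau I$ give
\[
\Hom(K_I,X)=\Hom_\ca(I,\res X),\qquad \Hom(X,K_I)=\Hom_\ca(\res X,\tau I).
\]
All the functors involved are exact, so we also have, naturally in $I$,
\begin{equation}\label{eq:adj}
\Ext^1(X,K_I)=\Ext^1_\ca(\res X,\tau I).
\end{equation}

Let $F$ be a function on the isomorphism classes of $\cc_{\tau,c}$ with values in an $\R$-algebra. We call $F$ \emph{multiplicative} if $F(0)=1$, if \eqref{eq:mult} holds in $\cc_{\tau,c}$, and if $F(Y)=F(Y/K)$ whenever $K\subset Y$ is isomorphic to some $K_I$. Define a linear map $F^\sharp$ on $\ch(\ca)$ by
\[
F^\sharp([M])=\sum_{J}F(M,J),
\]
the sum being over all structures on $M$.

\begin{proposition}\label{prop:key}
If $F$ is multiplicative, then for all $A,B\in\ca$,
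\begin{equation}\label{eq:key}
F^\sharp([A]\diamond[B])=\sum_{g:\,\tau B\to A}\sqq^{-\langle\Coker g,\ \tau\Ker g\rangle}\,F^\sharp([\Coker g])\,F^\sharp([\tau\Ker g]).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the groupoid of objects $X=(M,J)$ of $\cc_{\tau,c}$ equipped with an exact sequence $0\to B\to M\xrightarrow{\pi}A\to0$ in $\ca$. An extension of $A$ by $B$ has automorphism group $\Hom(A,B)$. So the left side of \eqref{eq:key} is the integral of $F(X)$ over $\mathcal G$, that is, the sum over isomorphism classes weighted by $1/|\mathrm{Aut}|$.

To an object of $\mathcal G$ attach $g=\pi\circ J|_{\tau B}:\tau B\to A$. The subobject $B_1=\tau\Ker g$ of $B$ is stable under $J$: indeed $J(\tau B_1)\subset B$, and $\pi J\tau(J)=c\pi$ vanishes on $B_1$. This gives a structure $X_1$ on $B_1$. The subobject $X'=B+J(\tau B)$ is also stable under $J$, and $X_2=X/X'$ is a structure on $\Coker g$. Fix a triple $(g,X_1,X_2)$. By \eqref{eq:mult}, it suffices to show that the integral over the fiber of $\mathcal G$ above this triple equals
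\begin{equation}\label{eq:fiber}
\frac1{|\Hom(X_2,X_1)|}\sum_{\xi\in\Ext^1(X_2,X_1)}F(X_\xi).
\end{equation}

Put $I=B/B_1$. Then $g$ gives an exact sequence
\[
e:\quad 0\to\tau I\to A\to\res X_2\to0.
\]
Let $P=(X_1\oplus K_B)/K_{B_1}$ be the pushout of the adjunction map $K_{B_1}\to X_1$ and the inclusion $K_{B_1}\to K_B$. There are exact sequences
\begin{equation}\label{eq:P}
0\to X_1\to P\to K_I\to0,\qquad 0\to B\to\res P\to\tau I\to0 .
\end{equation}
For $X$ in the fiber, the natural map $P\to X'$ is the identity on $B$ and induces $\tau I\cong\im g$ modulo $B$. Hence it is an isomorphism. It follows that an object of the fiber is the same as an extension $0\to P\to X\to X_2\to0$, together with an isomorphism between $e$ and the extension $0\to\tau I\to\res X/B\to\res X_2\to0$. The class of the latter is the image of the class of $X$ under
\[
\rho:\Ext^1(X_2,P)\longrightarrow\Ext^1(X_2,K_I)=\Ext^1_\ca(\res X_2,\tau I).
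\]
If this image is $e$, the number of isomorphisms is $|\Hom_\ca(\res X_2,\tau I)|=|\Hom(X_2,K_I)|$. So the integral over the fiber is
\begin{equation}\label{eq:fiber2}
\frac{|\Hom(X_2,K_I)|}{|\Hom(X_2,P)|}\sum_{\eta\in\rho^{-1}(e)}F(X_\eta).
\end{equation}

Since $\ca$ is hereditary, \eqref{eq:adj} shows that $e$ lifts to some $\tilde e\in\Ext^1(X_2,K_B)$. For $\xi\in\Ext^1(X_2,X_1)$, let $\eta(\xi)\in\Ext^1(X_2,P)$ be the image of $(\xi,\tilde e)\in\Ext^1(X_2,X_1\oplus K_B)$. Apply $\Hom(X_2,-)$ to the first sequence in \eqref{eq:P}. We find that $\xi\mapsto\eta(\xi)$ maps onto $\rho^{-1}(e)$, with fibers of order
\[
|\Hom(X_2,X_1)|\,|\Hom(X_2,K_I)|\,/\,|\Hom(X_2,P)|.\]
Finally, let $Y$ be the middle term of $(\xi,\tilde e)$. Then $Y/K_{B_1}\cong X_{\eta(\xi)}$ and $Y/K_B\cong X_\xi$, so that $F(X_{\eta(\xi)})=F(Y)=F(X_\xi)$. Hence \eqref{eq:fiber2} equals \eqref{eq:fiber}.
\end{proof}

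The fibers in this proof are groupoids of blended extensions in the sense of Grothendieck \cite[IX, 9.3]{SGA7}.

\subsection{A presentation of $\Delta$-Hall algebras}

For $\tau=\mathrm{id}$ and $c=0$ the objects $K_I$ are acyclic, so $\gamma$ is multiplicative. Proposition \ref{prop:key} now reads as follows.

\begin{theorem}\label{thm:refl}
The elements $k_M=\sum_{d\in\End(M),\,d^2=0}\gamma(M,d)$ of $\ch_\Delta(\ca)$ satisfy $k_0=1$ and
\begin{equation}\label{eq:refl}
\frac1{|\Hom(A,B)|}\sum_{\xi\in\Ext^1(A,B)}k_{M_\xi}=\sum_{g:\,B\to A}\sqq^{-\langle\Coker g,\Ker g\rangle}\,k_{\Coker g}*k_{\Ker g}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:pres}
If all objects of $\ca$ have finite length, then the $k_M$ form a basis of $\ch_\Delta(\ca)$, and the relations of Theorem \ref{thm:refl} are defining relations.
\end{corollary}

\begin{proof}
The element $k_M$ is a nonzero multiple of $[M]$ plus classes of smaller length, so the $k_M$ form a basis. In \eqref{eq:refl}, the term $g=0$ is a nonzero multiple of $k_A*k_B$, and the other products have smaller total length. By induction, the abstract algebra with these relations is spanned by its generators. Hence it maps isomorphically onto $\ch_\Delta(\ca)$.
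\end{proof}

\section{Hall algebras and quasi $K$-matrices}

In this section we recall the quasi $K$-matrices and identify them with the series \eqref{eq:introXi} and \eqref{eq:introUps}.

\subsection{Quasi $K$-matrices of split type}

We follow \cite{Lus93}. Fix a Cartan datum $(\I,\cdot)$ with simple roots $\alpha_i$. Put $v_\nu=v^{\nu\cdot\nu/2}$ and $v_i=v_{\alpha_i}$. Lusztig's algebra $\ff=\bigoplus_{\nu\in\N\I}\ff_\nu$ has generators $\theta_i$, and $|x|$ denotes the weight of $x$. The coproduct $r(x)=\sum x_1\otimes x_2$ is the homomorphism with $r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$, for the product
\[
(x\otimes y)(x'\otimes y')=v^{|y|\cdot|x'|}xx'\otimes yy'.
\]
The symmetric form satisfies $(\theta_i,\theta_j)=\delta_{ij}(1-v_i^{-2})^{-1}$ and $(x,yz)=(r(x),y\otimes z)$. The maps $r_i$ and ${}_ir$ are defined by
\[
(x,y\theta_i)=(\theta_i,\theta_i)(r_ix,y),\qquad (x,\theta_iy)=(\theta_i,\theta_i)({}_irx,y).
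\]
We work over the real closure $\F$ of $\Q(v)$, ordered so that $v$ is larger than every rational number. The form is then positive definite, because the canonical basis is almost orthonormal \cite[14.2.3]{Lus93}.

Identify $\ff$ with $\U^+$ by $\theta_i=E_i$. By \cite[3.1.6]{Lus93},
\begin{equation}\label{eq:comm}
(v_i-v_i^{-1})(xF_i-F_ix)=r_i(x)K_i-K_i^{-1}\,{}_ir(x)\qquad(x\in\U^+).
\end{equation}
The split $\imath$quantum group $\Ui$ is generated by the elements $B_i=F_i+\varsigma_iE_iK_i^{-1}$. Different nonzero parameters $\varsigma_i$ are related, after a field extension, by rescaling the $E_i$ and $F_i$. We take $\varsigma_i=-v_i^{-2}$, which is the parameter realized in \cite{CLR}. Put $B_i^\sigma=F_i+\varsigma_iK_iE_i$.

There is a unique series $\Xi\in\prod_\nu\Ui\otimes\ff_\nu$ with constant term $1$ such that
\begin{equation}\label{eq:inter}
(B_i\otimes K_i^{-1}+1\otimes B_i)\,\Xi=\Xi\,(B_i\otimes K_i+1\otimes B_i^\sigma)\qquad(i\in\I);
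\end{equation}
see \cite{BW21,KY20,AV25}. This is the tensor quasi $K$-matrix. The counit $\varepsilon$ kills the $B_i$, and the quasi $K$-matrix $\Upsilon=(\varepsilon\otimes1)\Xi$ satisfies $B_i\Upsilon=\Upsilon B_i^\sigma$. Define
\[
\varphi(x)=(\Xi,x)\in\Ui,\qquad \varphi_0(x)=\varepsilon\varphi(x)=(\Upsilon,x)\qquad(x\in\ff).
\]
By \eqref{eq:comm}, the terms with $K_i$ in \eqref{eq:inter} give $r_i(\Xi)=(v_i-v_i^{-1})\,\Xi\,(1\otimes\theta_i-B_i\otimes1)$. Equivalently,
\begin{equation}\label{eq:rec}
\varphi(\theta_i)=-v_iB_i,\qquad \varphi(x\theta_i)=\varphi(x)\varphi(\theta_i)+v_i(\theta_i,\theta_i)\,\varphi(r_ix).
\end{equation}
This recursion determines $\varphi$. It also shows that $\varphi_0$ vanishes on $\ff_\nu$ unless $\nu\in2\N\I$.

The next lemma is a form of the coproduct formula of \cite{BK19,Ko20}. We include a proof in our conventions.

\begin{lemma}\label{lem:wick}
For $x,y\in\ff$ we have $\varphi(xy)=\sum v_{|y_1|}\,\varphi(x_1)\,(x_2,y_1)\,\varphi(y_2)$.
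\end{lemma}

\begin{proof}
Denote the right side by $W(x,y)$, so that $W(x,1)=\varphi(x)$. We have
\[
r(y\theta_i)=\sum\big(y_1\otimes y_2\theta_i+v^{|y_2|\cdot\alpha_i}y_1\theta_i\otimes y_2\big),\qquad r\circ r_i=(1\otimes r_i)\circ r .
\]
Together with \eqref{eq:rec} and $v_{\nu+\alpha_i}=v_\nu v_iv^{\nu\cdot\alpha_i}$, this gives
\[
W(x,y\theta_i)=W(x,y)\varphi(\theta_i)+v_i(\theta_i,\theta_i)\big(W(x,r_iy)+v^{|y|\cdot\alpha_i}W(r_ix,y)\big).
\]
Since $r_i(xy)=x\,r_i(y)+v^{|y|\cdot\alpha_i}r_i(x)y$, the function $\varphi(xy)$ obeys the same recursion. The lemma follows by induction on the height of $|y|$.
\end{proof}

\subsection{The tensor quasi $K$-matrix and $1$-periodic complexes}

Let $Q$ be a finite quiver without loops, with vertex set $\I$, and let $\ca=\mathrm{rep}^{\mathrm{nil}}(\bfk Q)$. The symmetrized Euler form is a Cartan datum. The algebra $\ch(\ca)$ has the coproduct and the positive definite form
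\[
r([M])=\sum\sqq^{\langle A,B\rangle}F^M_{AB}\,[A]\otimes[B],\qquad([M],[N])=\delta_{[M],[N]}\,a_M .
\]
By \cite{G95}, the elements $\theta_i=\sqq\,u_{S_i}$ generate the specialization $\ff_\sqq$ of $\ff$ at $v=\sqq$, compatibly with $r$ and the form. Let $\pr:\ch(\ca)\to\ff_\sqq$ be the orthogonal projection. By \cite[Theorem 3.3]{CLR} we regard $\Ui_{|v=\sqq}$ as a subalgebra of $\ch_\Delta(\ca)$, with $B_i=-\sqq^{-1}[S_i]/a_{S_i}$. The specializations of $\Xi$ and $\Upsilon$ are characterized by \eqref{eq:rec} at $v=\sqq$.

Let $\tau$ be induced by an involution of $\bfk Q$ which permutes the vertices and permutes the arrows up to sign. It acts on $\ff_\sqq$ by $\theta_i\mapsto\theta_{\tau i}$.

\begin{lemma}\label{lem:hallwick}
Suppose that $\tau=\mathrm{id}$ or $c\neq0$, and that $F$ is multiplicative on $\cc_{\tau,c}$. Then for $x,y\in\ch(\ca)$,
\begin{equation}\label{eq:hallwick}
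F^\sharp(xy)=\sum\sqq^{\langle\tau|y_1|,|y_1|\rangle}\,F^\sharp(x_1)\,(x_2,\tau y_1)\,F^\sharp(y_2).
\end{equation}
\end{lemma}

\begin{proof}
Take $x=[A]$ and $y=[B]$. There are $a_IF^A_{C,\tau I}F^B_{IN}$ maps $g:\tau B\to A$ with $\Coker g\cong C$, $\im g\cong\tau I$ and $\tau\Ker g\cong N$. By \eqref{eq:key}, each of them contributes $F^\sharp([C])F^\sharp([N])$ to $F^\sharp(xy)$, multiplied by $\sqq$ to the power
\[
\langle A,B\rangle-\langle C,N\rangle=\langle\tau I,I\rangle+\langle C,I\rangle+\langle\tau I,N\rangle .
\]
If the contribution is nonzero, then $C$ and $N$ admit structures, so $\tau C\cong C$ and $\tau N\cong N$. The exponent is then $\langle\tau I,I\rangle+\langle C,\tau I\rangle+\langle I,N\rangle$, as in \eqref{eq:hallwick}.
\end{proof}

\begin{theorem}\label{thm:Xi}
For any quiver $Q$ without loops, the tensor quasi $K$-matrix at $v=\sqq$ is
\[
\Xi=\sum_{[M]}k_M\otimes\pr(u_M).
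\]
\end{theorem}

\begin{proof}
The pairing of the right side with $x\in\ff_\sqq$ is $\gamma^\sharp(x)$. We have $\gamma^\sharp(\theta_i)=[S_i]/a_{S_i}=-\sqq B_i$. For $F=\gamma$ and $y=\theta_i$, formula \eqref{eq:hallwick} is the recursion \eqref{eq:rec}. Hence $\gamma^\sharp=\varphi$ on $\ff_\sqq$.
\end{proof}

\subsection{The quasi $K$-matrix and restriction of scalars}

Let $\tau$ be an involution of the quiver $Q$, possibly trivial. The arrows between $i$ and $\tau i\ne i$ come in opposite pairs, so $n_i=\alpha_i\cdot\alpha_{\tau i}/2=\langle\alpha_{\tau i},\alpha_i\rangle$ is an integer. Put $\varsigma_i=-v^{-1-n_i}$. The quasi $K$-matrix of quasi-split type \cite{AV22,WZ23} is the series $\Upsilon\in\prod_\nu\ff_\nu$ with constant term $1$ such that
\begin{equation}\label{eq:qs}
(F_i+\varsigma_iE_{\tau i}K_i^{-1})\,\Upsilon=\Upsilon\,(F_i+\varsigma_iK_iE_{\tau i})\qquad(i\in\I).
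\end{equation}
For $\tau=\mathrm{id}$ this is the element considered above.

\begin{theorem}\label{thm:Ups}
Let $q$ be odd, and let $c\in\F_q$ be a non-square. Let $j(M)$ be the number of morphisms $J:\tau M\to M$ with $J\circ\tau(J)=c$. Then at $v=\sqq$,
\[
\Upsilon=\sum_{[M]}j(M)\,\pr(u_M).
\]
\end{theorem}

\begin{proof}
We claim that the constant function $F=1$ on $\cc_{\tau,c}$ is multiplicative. Let $X_2$ and $X_1$ be structures on $M$ and $N$. The spaces $\Hom_\ca(M,N)$ and $\Ext^1_\ca(M,N)$ are the kernel and the cokernel of the standard map
\begin{equation}\label{eq:std}
\bigoplus_{i\in\I}\Hom_\bfk(M_i,N_i)\longrightarrow\bigoplus_{i\to i'}\Hom_\bfk(M_i,N_{i'}).
\end{equation}
Since $2c\ne0$, the algebra generated by $J$ and the vertex idempotents is separable, and $\cc_{\tau,c}$ is the category of nilpotent modules for a tensor algebra over it. Thus $\Hom(X_2,X_1)$ and $\Ext^1(X_2,X_1)$ are computed by the subcomplex of \eqref{eq:std} consisting of the elements compatible with $J$.

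This condition halves the dimension contributed by each $\tau$-orbit of vertices or arrows. For an orbit with two elements, one component determines the other. For a fixed vertex or arrow, $\bfk$-linear maps are replaced by $\bfk(\sqrt c)$-linear maps. Hence
\[
|\Ext^1(X_2,X_1)|\,/\,|\Hom(X_2,X_1)|=\sqq^{-\langle M,N\rangle},
\]
which proves the claim.

Let $\Upsilon'$ be the series in the statement, so that $(\Upsilon',x)=F^\sharp(x)$ for $x\in\ff_\sqq$. A simple module $S_i$ has no structure, so $F^\sharp(\theta_i)=0$. Taking $y=\theta_i$, and then $x=\theta_i$, in \eqref{eq:hallwick} gives
\[
r_i(\Upsilon')=\sqq^{n_i}(1-\sqq^{-2})\,\Upsilon'\theta_{\tau i},\qquad{}_ir(\Upsilon')=\sqq^{n_i}(1-\sqq^{-2})\,\theta_{\tau i}\Upsilon'.
\]
By \eqref{eq:comm}, these equations are equivalent to \eqref{eq:qs}. They have at most one solution with constant term $1$.
\end{proof}

\begin{corollary}
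Let $q$ be odd and $\tau=\mathrm{id}$. The counit of $\Ui_{|v=\sqq}$ extends to a character of the whole $\Delta$-Hall algebra of $Q$, given by $k_M\mapsto j(M)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:key} for $F=1$, the numbers $j(M)$ satisfy \eqref{eq:refl}. Apply Corollary \ref{cor:pres}, and recall that $j(S_i)=0$.
\end{proof}

\section{Factorization in Kac--Moody type}

In this section the Cartan datum is arbitrary, $\Ui$ is split, and $v$ is an indeterminate. In place of a reduced word for the longest element we use a slope function.

\subsection{Slope subalgebras}

Fix a linear form $\zeta:\Z\I\to\R$, and put $\mu(\nu)=\zeta(\nu)/\hgt(\nu)$ for $0\neq\nu\in\N\I$. Call $x\in\ff_\nu$ \emph{semistable} if it is orthogonal to all the products $\ff_{\nu'}\ff_{\nu''}$ with $\mu(\nu'')>\mu(\nu)$. Equivalently, the right factors of nonzero weight in $r(x)$ have slope at most $\mu(\nu)$; or again, the left factors of nonzero weight have slope at least $\mu(\nu)$.

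Let $\ff[s]$ be spanned by $1$ and the semistable elements of slope $s$. Since $r$ is a homomorphism, this is a subalgebra. For $x\in\ff[s]$, let $r^s(x)$ be the sum of the components of $r(x)$ in which each factor has slope $s$ or weight $0$. By coassociativity, $r^s(x)\in\ff[s]\otimes\ff[s]$. The map $r^s$ is a homomorphism, and it is adjoint to the multiplication of $\ff[s]$. An element $h\in\ff[s]$ is \emph{primitive} if $r^s(h)=h\otimes1+1\otimes h$.

The following decomposition is of a familiar kind; compare \cite{Re03,McN17,Ne23}. An \emph{ordered product} is a product $x^1\cdots x^k$ with homogeneous $x^a\in\ff[s_a]$ and $s_1<\dots<s_k$. Scalar factors are allowed.

\begin{lemma}\label{lem:HN}
Ordered products span $\ff$, and $(x^1\cdots x^k,y^1\cdots y^k)=\prod_a(x^a,y^a)$ for $x^a,y^a\in\ff[s_a]$. Moreover,
\begin{equation}\label{eq:char}
\sum_\nu\dim\ff[s]_\nu\,e^\nu=\prod_{\beta>0,\ \mu(\beta)=s}(1-e^\beta)^{-\operatorname{mult}\beta},
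\end{equation}
where $\beta$ runs over the roots of the Kac--Moody algebra.
\end{lemma}

\begin{proof}
Write $x'=x^1\cdots x^{k-1}$ and $y'=y^1\cdots y^{k-1}$. In $(r(x')r(x^k),y'\otimes y^k)$, the right factors of nonzero weight in $r(x')$ have slope less than $s_k$, and those in $r(x^k)$ have slope at most $s_k$. So only the term $x'\otimes1$ of $r(x')$ contributes, and the pairing vanishes unless $|y^k|\le|x^k|$. By symmetry it vanishes unless $|y^k|=|x^k|$, and then it equals $(x',y')(x^k,y^k)$. The formula for the pairing follows by induction.

To a space $\ff_{\nu_1}\cdots\ff_{\nu_k}$ attach the upper convex hull of the points $(\hgt,\zeta)(\nu_a+\dots+\nu_k)$ and the origin. For a fixed total weight there are finitely many such polygons. We show that the space lies in the span of the ordered products, by descending induction on the area under the polygon. After grouping factors along the edges, we may assume that $\mu(\nu_1)<\dots<\mu(\nu_k)$. By positive definiteness, $\ff_{\nu_a}$ is spanned by semistable elements and by products $\ff_{\nu'}\ff_{\nu''}$ with $\mu(\nu'')>\mu(\nu_a)$. If all the factors are semistable, we have an ordered product. Any other term has a strictly larger polygon.

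Thus $\ff$ is the ordered tensor product of the $\ff[s]$. Its character is $\prod_{\beta>0}(1-e^\beta)^{-\operatorname{mult}\beta}$, by \cite[33.1.3]{Lus93} and the Gabber--Kac theorem. A series with constant term $1$ factors uniquely according to slopes, which gives \eqref{eq:char}.
\end{proof}

\subsection{The factorization}

Let $\Xi[s]$ and $\Upsilon[s]$ be obtained from $\Xi$ and $\Upsilon$ by orthogonal projection to $\ff[s]$. We call $\zeta$ \emph{generic} if non-proportional weights have different slopes.

Suppose that $\zeta$ is generic and that $\beta$ is a positive real root. By \eqref{eq:char}, the semistable elements of weight $\beta$ form a line. Choose $E_\beta$ on this line, and define $B_\beta\in\Ui$, so that
\[
(E_\beta,E_\beta)=(1-v_\beta^{-2})^{-1},\qquad\varphi(E_\beta)=-v_\beta B_\beta .
\]
The pair $(B_\beta,E_\beta)$ is unique up to a common sign. We also need the rank one solution of \eqref{eq:rec}. It is the series $\Psi_v(B,E)=\sum_n\psi_n(B)\otimes E^n$ with
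\[
\psi_{-1}=0,\qquad\psi_0=1,\qquad(1+v^2+\dots+v^{2n})\,\psi_{n+1}=(v-v^{-1})(\psi_{n-1}-B\psi_n).
\]
In particular, with $[m]=(v^m-v^{-m})/(v-v^{-1})$,
\[
\Psi_v(0,E)=\sum_{n\ge0}\frac{v^{-n^2}(v-v^{-1})^n}{[2][4]\cdots[2n]}\,E^{2n}.
\]

\begin{theorem}\label{thm:fact}
Let the Cartan datum and $\zeta$ be arbitrary.
\begin{enumerate}
\item We have $\Xi=\prod_s\Xi[s]$ and $\Upsilon=\prod_s\Upsilon[s]$, where $s$ increases from left to right.
\item Let $h\in\ff[s]$ be homogeneous and primitive, and let $\partial_h:\ff[s]\to\ff[s]$ be adjoint to right multiplication by $h$. Then
\begin{equation}\label{eq:prim}
\varphi(xh)=\varphi(x)\varphi(h)+v_{|h|}\,\varphi(\partial_hx)\qquad(x\in\ff[s]).
\end{equation}
These relations determine $\Xi[s]$ from the values of $\varphi$ on primitive elements.
\item If $\zeta$ is generic and $s$ is the slope of a real root $\beta$, then
\[
\Xi[s]=\Psi_{v_\beta}(B_\beta,E_\beta),\qquad\Upsilon[s]=\Upsilon_\beta:=\Psi_{v_\beta}(0,E_\beta).
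\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $x^1\cdots x^k$ be an ordered product. Apply Lemma \ref{lem:wick} to $x=x^1\cdots x^{k-1}$ and $y=x^k$. In nonzero weights, $x_2$ has slope less than $s_k$ and $y_1$ has slope at least $s_k$. So only the term with $|x_2|=|y_1|=0$ remains. By induction,
\[
\varphi(x^1\cdots x^k)=\varphi(x^1)\cdots\varphi(x^k).
\]
By Lemma \ref{lem:HN}, this is also the pairing of $\prod_s\Xi[s]$ with $x^1\cdots x^k$, and ordered products span $\ff$.

(2) If $x,y\in\ff[s]$, only the components of $r^s(x)$ and $r^s(y)$ contribute to Lemma \ref{lem:wick}. For $y=h$ this gives \eqref{eq:prim}. In each nonzero weight of $\ff[s]$, the primitive elements form the orthogonal complement of the products of elements of smaller weight. Hence they generate $\ff[s]$.

(3) By \eqref{eq:char}, $\ff[s]$ has dimension one in each weight $n\beta$, and has no other weights. So $E_\beta$ is primitive. The norms of its powers are therefore those of the powers of the generator of the rank one algebra $\ff$ with parameter $v_\beta$. In particular these powers form a basis of $\ff[s]$. Now \eqref{eq:prim} is the rank one case of \eqref{eq:rec}, which gives $\Xi[s]$. A real root does not lie in $2\N\I$, so $\varepsilon(B_\beta)=0$.
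\end{proof}

In finite type this recovers the split case of the product formula of \cite{DK19,WZ23}, for the convex orders given by slopes. In indefinite type, part (3) also applies to real roots which have infinitely many roots on either side.

\section{Product formulas in affine type}

In this section the Cartan datum is affine and not of type $A_{2n}^{(2)}$. Write $\I=\I_0\sqcup\{0\}$, and let $\delta$ be the minimal positive imaginary root. By \cite[Proposition 6.3 and Corollary 8.3]{Kac}, the real roots are the $\alpha+nd_\alpha\delta$, where $n\in\Z$ and $\alpha$ is a root of the finite system on $\I_0$. Here $d_\alpha$ is the twisting order if $\alpha$ is long, and $1$ otherwise. Put $d_i=d_{\alpha_i}$. The multiplicity of $m\delta$ is the number of $i\in\I_0$ with $d_i\mid m$.

We take a generic $\zeta$ in the cone
\begin{equation}\label{eq:cone}
\zeta(\delta)=0,\qquad\zeta(\alpha_i)<0\quad(i\in\I_0).
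\end{equation}
The only factor left open by Theorem \ref{thm:fact}(3) is that of slope $0$.

\subsection{The imaginary factor}

\begin{lemma}\label{lem:gauss}
The algebra $\ff[0]$ is the symmetric algebra on its space $\mathfrak p$ of primitive elements, and the elements of $\varphi(\mathfrak p)$ commute. If $\{h_a\}$ and $\{h_a^*\}$ are dual homogeneous bases of $\mathfrak p$, then
\[
\Xi[0]=\exp\sum_a\Big(\varphi(h_a)\otimes h_a^*+\frac12\,(1\otimes h_ah_a^*)\Big).
\]
\end{lemma}

\begin{proof}
Since $\delta\cdot\delta=0$, the algebra $\ff[0]$ is an ordinary connected graded bialgebra, and it is generated by $\mathfrak p$. The commutator of two primitive elements is primitive and is a sum of products. So it is orthogonal to itself, and vanishes. By the Milnor--Moore theorem, $\ff[0]$ is the symmetric algebra on $\mathfrak p$.

The operator $\partial_h$ is the derivation with $\partial_hh'=(h,h')$ for $h'\in\mathfrak p$. By \eqref{eq:prim}, the expression $\varphi(h')\varphi(h)=\varphi(h'h)-(h,h')$ is symmetric in $h$ and $h'$. Moreover, \eqref{eq:prim} says that $\partial_h\Xi[0]=\Xi[0]\,(\varphi(h)\otimes1+1\otimes h)$. The exponential is the only solution of these equations with constant term $1$.
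\end{proof}

We first compute $\varphi_0|_{\mathfrak p}$ in type $A_1^{(1)}$, with $\I=\{0,1\}$ and $v_0=v_1=v$. For $\nu=\nu_0\alpha_0+\nu_1\alpha_1$, let $P_\nu$ be the orthogonal projection of the product of divided powers $\theta_0^{(\nu_0)}\theta_1^{(\nu_1)}$ to the space of semistable elements. Define $h_n\in\ff[0]_{n\delta}$ by
\[
P(z)=\sum_{n\ge0}P_{n\delta}\,z^n=\exp\sum_{n\ge1}h_nz^n .
\]
For example, $h_1=\theta_0\theta_1-v^{-2}\theta_1\theta_0$.

\begin{proposition}\label{prop:kron}
In type $A_1^{(1)}$ one may take $E_\beta=P_\beta$ for every positive real root $\beta$. The $h_n$ form a basis of $\mathfrak p$, and
\[
(h_n,h_n)=\frac1n\,\frac{v^{2n}+1}{v^{2n}-1},\qquad\varphi_0(h_{2n-1})=0,\qquad\varphi_0(h_{2n})=\frac1{2n}\,\frac{v^{2n}-1}{v^{2n}+1}.
\]
\end{proposition}

\begin{proof}
In a fixed degree, all the quantities involved are obtained by linear algebra over $\Q(v)$ from the pairings of monomials and the values of $\varphi_0$ on monomials. They commute with specialization at $v=\sqq$ for all but finitely many $q$. So it suffices to compute in the Hall algebra of the Kronecker quiver $0\rightrightarrows1$, for all odd $q$.

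Let $1_\nu$ be the sum of the $u_M$ over all modules of dimension $\nu$, and let $1^{ss}_\nu$ be the sum over the semistable ones. Then $\theta_0^{(\nu_0)}\theta_1^{(\nu_1)}=\sqq^{\langle\nu,\nu\rangle}1_\nu$. As in \cite{Re03}, the Harder--Narasimhan filtration expresses $1_\nu-1_\nu^{ss}$ as a combination of products of at least two elements $1^{ss}$ with increasing slopes. By induction, $1_\nu^{ss}\in\ff_\sqq$. This element is semistable, because a semistable module has no submodule of larger slope. Hence
\[
P_\nu=\sqq^{\langle\nu,\nu\rangle}1_\nu^{ss}.
\]
For a real root $\beta$ this is $\sqq\,u_{M_\beta}$, where $M_\beta$ is indecomposable with endomorphism ring $\bfk$. It has the required norm.

The semistable modules of dimension $n\delta$ are the regular ones, that is, the torsion sheaves of degree $n$ on $\mathbb P^1$. For regular $A$ and $B$ we have $\langle A,B\rangle=0$, so $\sum_{[M]}F^M_{AB}/a_M=1/(a_Aa_B)$. Hence $r^0P(z)=P(z)\otimes P(z)$, and the $h_n$ are primitive.

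For nilpotent $\F_q[T]$-modules one has the classical formula
\begin{equation}\label{eq:nil}
\sum_{[M]}\frac{z^{\dim M}}{a_M}=\exp\sum_{n\ge1}\frac{z^n}{n(q^n-1)}.
\end{equation}
Taking the product over the closed points of $\mathbb P^1$, we obtain
\[
Z_q(z):=\sum_{[M]\text{ regular}}\frac{z^{\deg M}}{a_M}=\exp\sum_{n\ge1}\frac{q^n+1}{q^n-1}\,\frac{z^n}n .
\]
Pairing with $P(z)$ is an algebra homomorphism on $\ff[0]$. Therefore
\[
Z_q(z)=\sum_n(P_{n\delta},P_{n\delta})z^n=\exp\sum_n(h_n,h_n)z^n .
\]
This gives the norms. In particular $h_n\neq0$, so the $h_n$ form a basis of $\mathfrak p$ by \eqref{eq:char}. In the same way, Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:phiP}
\varphi(P(z))=\exp\sum_{n\ge1}\Big(\varphi(h_n)z^n+\frac12(h_n,h_n)z^{2n}\Big).
\end{equation}

Now apply Theorem \ref{thm:Ups} with $\tau=\mathrm{id}$. A structure on a regular module of dimension $2n\delta$ is the same as a regular module of dimension $n\delta$ over $\F_{q^2}$. Hence
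\[
\varphi_0(P(z))=\sum_{[M]\text{ regular}}\frac{j(M)}{a_M}\,z^{\deg M}=Z_{q^2}(z^2).
\]
Comparing with \eqref{eq:phiP}, we find $\varphi_0(h_{2n-1})=0$ and
\[
\varphi_0(h_{2n})=\frac1n\,\frac{q^{2n}+1}{q^{2n}-1}-\frac1{2n}\,\frac{q^n+1}{q^n-1}=\frac1{2n}\,\frac{q^n-1}{q^n+1}.\qedhere
\]
\end{proof}

\subsection{The product formula}

We return to a general affine type, and reduce it to type $A_1^{(1)}$ by means of one subalgebra for each $i\in\I_0$. This device is standard for PBW bases; compare \cite{BCP99,MT17}. Put $\gamma_i=d_i\delta-\alpha_i$, and let $\ff^{(i)}$ be Lusztig's algebra of type $A_1^{(1)}$ with parameter $v_i$.

\begin{lemma}\label{lem:face}
There is an isometric embedding $\iota_i:\ff^{(i)}\to\ff$ with $\theta_1\mapsto\theta_i$ and $\theta_0\mapsto E_{\gamma_i}$, and it is compatible with $\varphi_0$. The elements $h_{i,n}=\iota_i(h_n)$, for $i\in\I_0$ and $n\ge1$, form a basis of $\mathfrak p$.
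\end{lemma}

\begin{proof}
\emph{Step 1.} Lemma \ref{lem:HN} gives the following two descriptions.
\begin{enumerate}
\item[(a)] $\ff[0]_{m\delta}$ is the orthogonal complement in $\ff_{m\delta}$ of the spaces $\ff\,\ff_\beta$, for positive roots $\beta$ with $\zeta(\beta)>0$.
\item[(b)] The orthogonal complement in $\ff_{m\delta-\alpha_i}$ of the spaces $\ff_\beta\,\ff$, for positive roots $\beta$ with $\zeta(\beta)\le0$, is $\F E_{m\delta-\alpha_i}$ if $d_i\mid m$, and is zero otherwise.
\end{enumerate}
For (a), an ordered product of weight $m\delta$ with at least two non-scalar factors ends with some $E_\beta$ of positive slope. For (b), roots of positive slope have negative finite part, and $-\alpha_i$ is not a sum of several negative roots. So every ordered product of weight $m\delta-\alpha_i$, other than a multiple of $E_{m\delta-\alpha_i}$, begins with a factor of slope at most $0$.

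In particular, $\ff[0]$ and the lines $\F E_{m\delta-\alpha_i}$ do not depend on the generic $\zeta$ in \eqref{eq:cone}.

\emph{Step 2.} Let $\zeta_i$ vanish on $\delta$ and $\alpha_i$, and be negative on the other $\alpha_j$ with $j\in\I_0$. Let $\ff'$ be its subalgebra of slope $0$. Semistability is a closed condition on $\zeta$, and $\zeta_i$ is a limit of generic points of \eqref{eq:cone}. So $\theta_i$ and $E_{\gamma_i}$ lie in $\ff'$. The positive roots killed by $\zeta_i$ have the form $m\delta$ or $nd_i\delta\pm\alpha_i$. Neither $\alpha_i$ nor $\gamma_i$ is a sum of several of them. By \eqref{eq:char}, both elements are therefore primitive in $\ff'$.

Moreover, $\gamma_i\cdot\gamma_i=\alpha_i\cdot\alpha_i=-\gamma_i\cdot\alpha_i$. Hence the pullback of the form to the free algebra on these two elements has the properties which characterize Lusztig's form of type $A_1^{(1)}$. By positive definiteness, its radical is the kernel of the map to $\ff'$. This gives $\iota_i$, compatibly with the coproducts. Now apply \eqref{eq:prim} for $\zeta_i$, and note that $\varphi_0(\theta_i)=\varphi_0(E_{\gamma_i})=0$. We see that $\varphi_0\circ\iota_i$ satisfies the recursion defining $\varphi_0$ on $\ff^{(i)}$.

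\emph{Step 3.} Fix a bound on the degrees, and take $\zeta$ close to $\zeta_i$. Then $\iota_i$ sends semistable elements to $\zeta$-semistable elements. Indeed, a right factor in $r(\iota_ix)$ on whose weight $\zeta_i$ is negative has smaller slope than $\iota_ix$. The remaining components are the image of $r(x)$, and $\zeta$ orders the rays between $\alpha_i$ and $\gamma_i$ as in type $A_1^{(1)}$.

Thus, within the bound, $\iota_i$ preserves ordered products, the $h_{i,n}$ lie in $\mathfrak p$, and the $E_{nd_i\delta-\alpha_i}$ lie in the image of $\iota_i$. By Step 1, the last two assertions hold for all generic $\zeta$ in \eqref{eq:cone} and in all degrees.

\emph{Step 4.} By \eqref{eq:char}, the number of the $h_{i,n}$ of weight $m\delta$ is $\dim\mathfrak p_{m\delta}$. So it remains to show that an element $h\in\mathfrak p_{m\delta}$ orthogonal to all of them is zero.

Let $i\in\I_0$. Since $h$ is semistable and primitive, $r_i(h)$ lies in the space (b). Hence $r_i(h)=0$ unless $d_i\mid m$. Suppose that $d_i\mid m$, and take $\zeta$ as in Step 3. Then $E_{m\delta-\alpha_i}\theta_i$ lies in the image of $\iota_i$. So it is the sum of a polynomial in the $h_{i,n}$ and of ordered products with at least two non-scalar factors. All these terms are orthogonal to $h$, and again $r_i(h)=0$.

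Finally $r_0(h)=0$, because $\zeta(\alpha_0)>0$. Thus $h$ is orthogonal to $\ff\theta_j$ for all $j\in\I$, and $h=0$.
\end{proof}

Let $\{h_{i,n}^*\}$ be the basis of $\mathfrak p$ dual to $\{h_{i,n}\}$. Theorem \ref{thm:fact}, Lemma \ref{lem:gauss}, Proposition \ref{prop:kron} and Lemma \ref{lem:face} together prove the main result of this section.

\begin{theorem}\label{thm:affine}
In every split affine type other than $A_{2n}^{(2)}$,
\begin{align*}
\Xi&=\prod_{\zeta(\beta)<0}\Psi_{v_\beta}(B_\beta,E_\beta)\cdot\Xi[0]\cdot\prod_{\zeta(\beta)>0}\Psi_{v_\beta}(B_\beta,E_\beta),\\
\Upsilon&=\prod_{\zeta(\beta)<0}\Psi_{v_\beta}(0,E_\beta)\cdot\Upsilon[0]\cdot\prod_{\zeta(\beta)>0}\Psi_{v_\beta}(0,E_\beta).
\end{align*}
The products are over the positive real roots in order of increasing slope, and
\begin{align*}
\Xi[0]&=\exp\sum_{i\in\I_0,\ n\ge1}\Big(\frac12\,(1\otimes h_{i,n}h_{i,n}^*)+\varphi(h_{i,n})\otimes h_{i,n}^*\Big),\\
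\Upsilon[0]&=\exp\sum_{i\in\I_0,\ n\ge1}\Big(\frac12\,h_{i,n}h_{i,n}^*+\frac1{2n}\,\frac{v_i^{2n}-1}{v_i^{2n}+1}\,h_{i,2n}^*\Big).
\end{align*}
\end{theorem}

Changing the sign of $E_{\gamma_i}$ multiplies $h_{i,n}$ and $h_{i,n}^*$ by $(-1)^n$, and leaves these formulas unchanged.

\subsection{The $q$-Onsager algebra with boundary parameters}

In type $A_1^{(1)}$, the algebra $\Ui$ is the $q$-Onsager algebra. For any scalars $s_0,s_1$ it has a character $\chi$ with $\chi(B_i)=s_i$. By \eqref{eq:inter}, the series $\Upsilon_{s_0,s_1}=(\chi\otimes1)\Xi$ satisfies
\[
(B_i+s_iK_i^{-1})\,\Upsilon_{s_0,s_1}=\Upsilon_{s_0,s_1}\,(B_i^\sigma+s_iK_i).
\]
It is the quasi $K$-matrix with boundary parameters $s_0,s_1$. Extend the scalars so that
\[
s_i=-v^{1/2}(a_i+a_i^{-1})/(v^2-1),
\]
and read the indices of $s$ modulo $2$.

\begin{theorem}\label{thm:Onsager}
We have
\begin{multline*}
\Upsilon_{s_0,s_1}=\prod_{n\ge0}^{\longrightarrow}\Psi_v(s_{n+1},P_{n\delta+\alpha_1})\cdot\exp\Big(\sum_{n\ge1}n\,\frac{v^{2n}-1}{v^{2n}+1}\big(\tfrac12h_n^2+\eta_nh_n\big)\Big)\\
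\cdot\prod_{n\ge0}^{\longleftarrow}\Psi_v(s_n,P_{n\delta+\alpha_0}),
\end{multline*}
where the arrows give the direction of increasing $n$, and
\[
\eta_n=(-1)^{n-1}\frac{(a_0^n+a_0^{-n})(a_1^n+a_1^{-n})}{n(v^n-v^{-n})}+\frac{1+(-1)^n}{2n}\cdot\frac{v^n+1}{v^n-1}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:affine} and Proposition \ref{prop:kron}, we have to compute $\chi(B_\beta)$ and to show that $\chi\varphi(h_n)=\eta_n$. As before, we may specialize at $v=\sqq$ with $q$ odd, keeping $a_0$ and $a_1$ as indeterminates.

Let $x,y$ be the arrows of the Kronecker quiver. Let $\tau$ fix the vertices and $x$, and send $y$ to $-y$. Take $c=1$. A structure is a pair of involutions $J_i$ of the $M_i$ with $J_1x=xJ_0$ and $J_1y=-yJ_0$. For such an object $X$, put
\[
D_i(X)=\dim\Ker(J_i-1)-\dim\Ker(J_i+1),\qquad F(X)=\prod_{i=0,1}\sqq^{D_i(X)^2/2}\,a_i^{D_i(X)}.
\]
The $D_i$ are additive on exact sequences and vanish on the $K_I$. Counting the elements of \eqref{eq:std} compatible with $J$ gives
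\[
2\dim\Hom(X_2,X_1)-2\dim\Ext^1(X_2,X_1)=\langle\res X_2,\res X_1\rangle+\sum_iD_i(X_2)D_i(X_1).
\]
Hence $F$ is multiplicative. Since $\tau$ acts trivially on $\ff_\sqq$ and $F^\sharp(\theta_i)=-\sqq s_i$, formulas \eqref{eq:hallwick} and \eqref{eq:rec} show that $F^\sharp=\chi\varphi$ on $\ff_\sqq$.

For a real root $\beta$, the module $M_\beta$ is $\bfk[x,y]_{n-1}\rightrightarrows\bfk[x,y]_n$ or its dual. It has exactly two structures, namely the substitution $y\mapsto-y$ and its negative. For these, $D_i=\pm1$ at the vertex of odd dimension, and $D_i=0$ at the other vertex. Hence $\chi(B_\beta)=s_i$, where $\beta\equiv\alpha_i\pmod2$. This gives the two outer products.

Next, $F^\sharp(P(z))$ is the sum of $F(X)z^{\deg\res X}/|\mathrm{Aut}(X)|$ over the isomorphism classes with $\res X$ regular. Such an $X$ is canonically a direct sum of three parts: on the first, $x$ and $y$ are invertible; on the second, $x^{-1}y$ is defined and nilpotent; on the third, $y^{-1}x$ is defined and nilpotent. On these parts, $(D_0,D_1)$ is respectively zero, a multiple of $(1,1)$, and a multiple of $(1,-1)$. These vectors are orthogonal, so the sum is the product of three contributions.

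The first part is determined by the space $\Ker(J_0-1)$ with its automorphism $(x^{-1}y)^2$. It contributes $\sum_nz^{2n}=1/(1-z^2)$.

Each of the other parts is a nilpotent representation $N$ of the oriented cycle with two vertices. If $N$ has dimension $(m,m')$, its weight is $\sqq^{\langle N,N\rangle}(bz)^m(b^{-1}z)^{m'}/a_N$, where $b=a_0a_1^{\pm1}$ and $\langle N,N\rangle=(m-m')^2$. The Euler form of this quiver is symmetric, so the sum factors according to the Harder--Narasimhan filtration. Give the two simple modules different slopes. The semistable modules are then the direct sums of copies of one simple module, and the modules in a subcategory equivalent to nilpotent $\bfk[T]$-modules, whose simple object has dimension $(1,1)$. By \eqref{eq:nil}, the contribution is
\[
\mathcal E(bz)\,\mathcal E(b^{-1}z)\,\exp\sum_{n\ge1}\frac{z^{2n}}{n(q^n-1)},
\]
where, by Euler's identity,
\[
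\mathcal E(w)=\sum_{m\ge0}\frac{\sqq^{m^2}w^m}{|GL_m(\F_q)|}=\exp\sum_{n\ge1}\frac{(-1)^{n-1}w^n}{n(\sqq^n-\sqq^{-n})}.
\]
Multiplying the three contributions, we get
\[
\log\chi\varphi(P(z))=\sum_{n\ge1}(-1)^{n-1}\frac{(a_0^n+a_0^{-n})(a_1^n+a_1^{-n})}{n(\sqq^n-\sqq^{-n})}\,z^n+\sum_{n\ge1}\frac{q^n+1}{q^n-1}\,\frac{z^{2n}}n .
\]
Comparison with \eqref{eq:phiP} gives $\chi\varphi(h_n)=\eta_n$.
\end{proof}

\begin{remark}
As a check, evaluate Theorem \ref{thm:Onsager} on the two-dimensional module with $\theta_1\mapsto ze_{12}$ and $\theta_0\mapsto ze_{21}$, and put $u=v^{-1}z^2$. The outer products are unitriangular. The middle factor is diagonal, and the ratio of its entries is $(1-u^2)^{-2}\prod_{\pm,\pm}(1-a_0^{\pm1}a_1^{\pm1}u)$. The whole product is a scalar multiple of
\[
\begin{pmatrix}1-u^2&(v^{-1}-v)z(s_1-us_0)\\(v^{-1}-v)z(s_0-us_1)&1-u^2\end{pmatrix}.
\]
Up to a constant antidiagonal factor and a change of conventions, this is the non-diagonal $K$-matrix of the six-vertex model \cite{dVG93}.
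\end{remark}

\end{document}
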